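\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Flame speed for the viscous G-equation in a cellular flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the front speed for the viscous G-equation in the standard cellular flow depends jointly on the flow intensity $A$ and the diffusivity $d$. For all values of the parameters, the speed is of order $M/\ln M$, where $M=2+\min(A,1/d)$. We also find the exact asymptotics on both sides of the threshold $Ad\asymp1$. In particular, for fixed $d$ the speed has a limit as $A\to\infty$. The limit is given by a formula, decreases strictly in $d$, and behaves as a constant times $1/(d\ln(1/d))$ when $d\downarrow0$. The proofs rest on estimates for the invariant measures of controlled diffusions.
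\end{abstract}

\section{Introduction.}

Consider the viscous G-equation of turbulent combustion
\begin{equation}\label{G}
\frac{\partial G}{\partial t}+AV(x)\cdot\nabla G+|\nabla G|=d\Delta G,\qquad t>0,\ x\in\R^2 .
\end{equation}
Here $A\ge0$ is the intensity of the flow, $d>0$ is the diffusivity, and $V$ is the cellular flow
\[
V=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi),\qquad \psi(x)=\sin x_1\sin x_2 .
\]
For each $p\in\R^2$ there is a unique number $H=H(p,A,d)$ for which the problem
\begin{equation}\label{cell}
d\Delta u+AV\cdot\nabla u+|\nabla u|=H,\qquad u-p\cdot x\ \text{ is $2\pi\Z^2$-periodic},
\end{equation}
has a classical solution (see \cite{LXY}). The function $-u((\pi,0)-x)-Ht$ then solves (\ref{G}). Thus, for $|p|=1$, $H$ is the speed of the front in the direction $p$, known as the turbulent flame speed. Its dependence on the flow intensity is one of the basic questions about G-equations; see the survey \cite{XYR}.

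If $d=0$, the speed grows as $A/\ln A$ (\cite{ACVV}, \cite{XY}). More precisely, it is equivalent to $\pi(|p_1|+|p_2|)A/(2\ln A)$; see \cite[Section 3.3]{XYR}. Diffusion changes this drastically. Nolen, Xin and Yu \cite{NXY} showed that $H=O(\sqrt{\ln A})$ if $d$ is large. Liu, Xin and Yu proved that $H\le C(d)$ for every $d>0$ (\cite{LXY}, see also \cite[Section 3.3]{XYR}). To our knowledge, three questions have remained open: whether $H$ converges as $A\to\infty$, how the level of saturation depends on $d$, and where the inviscid growth gives way to saturation.

We answer all three. We will show that, uniformly in $A\geq0$ and $d>0$,
\[
H\asymp |p|\,\frac{M}{\ln M},\qquad M=2+\min(A,1/d)
\]
(Theorem \ref{order}). If $A\to\infty$ and $Ad\to0$, the inviscid asymptotics holds with the same constant (Theorem \ref{small}). If $Ad\to\infty$ and $A/d\to\infty$, then $H\sim K(p)/Z(d)$, where $Z$ is an explicit integral and $K$ is a norm determined by a one-dimensional heat equation (Theorem \ref{large}).

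Our starting point is the control representation of $H$. Let $\av f$ denote the average over the torus $\mathbb T=(\R/2\pi\Z)^2$, and let $\av{f;B}=\av{f1_B}$. A \emph{control} is a measurable periodic vector field $\alpha$ with $|\alpha|\le1$. The diffusion on $\mathbb T$ with generator $\mathcal A_\alpha=d\Delta+(AV+\alpha)\cdot\nabla$ has a unique invariant density $\rho_\alpha$ with $\av{\rho_\alpha}=1$. It is positive, continuous, and belongs to $H^1$. Let $T$ solve the linear problem
\begin{equation}\label{lin}
d\Delta T+AV\cdot\nabla T=0,\qquad T-p\cdot x\ \text{ is periodic with mean zero}.
\end{equation}
The number $\av{\rho_\alpha\mathcal A_\alpha v}$ is the same for all $v\in C^2$ such that $v-p\cdot x$ is periodic. For $v=u$ it is at most $H$, with equality if $\alpha=\nabla u/|\nabla u|$ (we put $0/0=0$). Therefore, for every such $v$,
\begin{equation}\label{rep}
H=\max_\alpha\av{\rho_\alpha\,\alpha\cdot\nabla T}\le\max_x\,(d\Delta v+AV\cdot\nabla v+|\nabla v|).
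\end{equation}
Lower bounds can be obtained by multiplying (\ref{cell}) by a smooth periodic $\rho>0$ and integrating. If $J$ is a smooth periodic vector field with ${\rm div}J=0$, this gives
\begin{equation}\label{low}
H\ge \frac{p\cdot\av J}{\av\rho}\qquad\text{provided that}\quad |J-A\rho V+d\nabla\rho|\le\rho .
\end{equation}
In particular, $|p|\le H\le(1+A)|p|$.

Two scales compete in (\ref{rep}). The gradient of $T$ is concentrated in the layer $|\psi|\lesssim\sqrt{d/A}$, while a control can hold the process in the layer $|\psi|\lesssim d$. The widths agree when $Ad\asymp1$. The first layer was described by Childress \cite{Ch} and Soward \cite{So}, and studied rigorously in \cite{FP}, \cite{Ko}, \cite{NPR}. The second is governed by averaging along streamlines (compare with \cite[Ch.~8]{FW}). A formal matching of two such regions, for a linear eigenvalue problem, appears in \cite{HV}. The comparison of $H$ with $\av{|\nabla T|}$, up to constants depending on $d$, and the averaged equation inside the cells are due to \cite{LXY}. The main new difficulty is to make the estimates uniform as $d\downarrow0$. The process then spends most of its time near the saddles of $\psi$, where no logarithmic factor can be lost.

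Section \ref{s2} treats small $Ad$. In Section \ref{s3} we study the linear problem (\ref{lin}). In Section \ref{s4} we estimate $\rho_\alpha$ and prove the other two theorems.

We use the following notation. By homogeneity, $|p|=1$ in all the proofs. The lines $x_i\in\pi\Z$ cut the plane into \emph{cells} $Q$ with centers $x_Q$. Their sides, oriented by $V$, are the \emph{edges}, and the points of $\pi\Z^2$ are the \emph{vertices}. Note that $\psi>0$ to the right of each edge. Let $\Gamma$ be the group of isometries that carry the field $V$ to itself. It contains the reflections in the lines $x_i\in\pi\Z$ and the rotations by $\pi/2$ about the centers. We have
\[
\Delta\psi=-2\psi,\qquad 2|\psi|(1-|\psi|)\le|\nabla\psi|^2=\sin^2x_1+\sin^2x_2-2\psi^2\le1 .
\]
The function $m=|\nabla\psi|+|\psi|$ is comparable to the distance to the nearest vertex. For the streamline $\{|\psi|=h\}$ in one cell, let
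\[
\ell(h)=\oint dl,\qquad q(h)=\oint|\nabla\psi|\,dl,\qquad \tau(h)=\oint\frac{dl}{|\nabla\psi|}.
\]
Then $\ell(0+)=4\pi$, $q(0+)=8$, $\tau(h)\sim4\ln(1/h)$ as $h\downarrow0$, and $\av{f(|\psi|)}=\pi^{-2}\int_0^1f\tau\,dh$. Finally, $\chi:\R\to[0,1]$ is a fixed smooth even function, equal to one on $[-1,1]$ and supported in $(-2,2)$.

\section{The case of small $Ad$.}\label{s2}

In this case explicit test functions are enough. Let $|p|_1=|p_1|+|p_2|$.

\begin{theorem}\label{small}
If $A\to\infty$ and $Ad\to0$, then
\[
H(p,A,d)=(1+o(1))\frac{\pi|p|_1A}{2\ln A}.
\]
The upper bound remains true if $Ad$ is only assumed to be bounded.
\end{theorem}

\begin{proof}
Let $b=(\ln A)/A$ and $F'(s)=\kappa(\sin^2s+b^2)^{-1/2}$, where $\kappa$ is such that $F'$ has mean one. Then $\kappa\sim\pi/(2\ln A)$. Take $v=p_1F(x_1)+p_2F(x_2)$ in (\ref{rep}). Since $|V_i|\le|\sin x_i|$,
\[
H\le|p|_1\kappa\Big(A+\frac1b+\frac d{b^2}\Big)=|p|_1\kappa A\Big(1+\frac1{\ln A}+\frac{Ad}{\ln^2A}\Big),
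\]
which is the upper bound.

For the lower bound, we may assume by reflection that $p_1,p_2\le0$. Let $w=1/(2A)$ and
\[
\Psi=\psi+w\cos x_1\cos x_2=\tfrac{1+w}2\cos(x_1-x_2)-\tfrac{1-w}2\cos(x_1+x_2).
\]
Consider the strips $\Sigma=\{0<x_1-x_2<\pi \bmod 2\pi\}$. We have $\Psi\ge w$ on the side $x_1-x_2=0$ and $\Psi\le-w$ on the side $x_1-x_2=\pi$. Take a smooth $g\ge0$ with support in $(-1/2,1/2)$ and integral one. Fix $\beta\in(0,1)$ and put
\[
\rho_1=1_\Sigma\, g(\Psi/w),\quad\rho_0=\beta\sech(\psi/w),\quad\rho=\rho_0+\rho_1,\quad J=A\rho_0V+A\rho_1\nabla^\perp\Psi .
\]
These are smooth, ${\rm div}J=0$, and $|J-A\rho V|\le\rho_1/2$. Since $|\psi|\le2w$ on the support of $\rho_1$, we also have $d|\nabla\rho|\le CAd\,\rho_0/\beta$. Hence (\ref{low}) applies when $Ad$ is small.

Next, $\rho_1\nabla\Psi=w\nabla\Theta$, where $\Theta$ drops by one across each strip and is constant between the strips. Also $\av{\rho_0V}=0$. Thus $p\cdot\av J=Aw|p|_1/(2\pi)$.

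Under the uniform measure on $\mathbb T$, the angles $x_1\pm x_2$ are independent and uniform. So the density of $\Psi$ at a point $h\in[-w/2,w/2]$ is
\[
\frac1{\pi^2}\int_{|s|<\frac{1-w}2}\Big[\big((\tfrac{1+w}2)^2-(s+h)^2\big)\big((\tfrac{1-w}2)^2-s^2\big)\Big]^{-1/2}ds=\frac{2+o(1)}{\pi^2}\ln\frac1w .
\]
The map $x_1\leftrightarrow x_2$ preserves $\Psi$ and exchanges $\Sigma$ with its complement. Therefore $\av{\rho_1}\sim\pi^{-2}w\ln A$, while $\av{\rho_0}\le C\beta w\ln A$. It remains to use (\ref{low}) and let $\beta\downarrow0$.
\end{proof}

\section{The boundary layer for the linear equation.}\label{s3}

\subsection{Pointwise bounds on the gradient.}

Let $\delta=\sqrt{d/A}$ and $\cL=\delta^2\Delta+V\cdot\nabla$, so that $\cL T=0$. In this section $\delta$ is small. We have $T=p_1T_1+p_2T_2$, where $T_i$ corresponds to the $i$-th coordinate vector. By uniqueness, the map $(T_1,T_2):\R^2\to\R^2$ commutes with $\Gamma$. Hence $T_i=x_i$ on the lines $x_i\in\pi\Z$, and $|T_i-x_i|\le\pi$ by the maximum principle. Moreover, $T-p\cdot x_Q$ is odd under the rotation by $\pi$ about $x_Q$.

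Suppose that $\cL S=0$ and $|S|\le1$ in the $b\delta$-neighborhood of the streamline through $x$, where $0<b\le1$. Then
\begin{equation}\label{loc}
\delta|\nabla S(x)|+\delta^2|D^2S(x)|+|V\cdot\nabla S(x)|\le C(b).
\end{equation}
Indeed, let $x_t$ be the trajectory of $V$ that starts at $x$. The function $v(t,y)=S(x_t+\delta y)$ satisfies
\[
\partial_tv+\Delta_yv+\delta^{-1}\big(V(x_t+\delta y)-V(x_t)\big)\cdot\nabla_yv=0,\qquad |y|<b .
\]
The coefficients are smooth uniformly in $\delta$, so interior parabolic estimates bound the first two terms in (\ref{loc}). The third term equals $\delta^2|\Delta S|$.

Near an edge we use the coordinates
\[
\sigma=1-\cos l\in(0,2),\qquad z=\psi/\delta ,
\]
where $l\in(0,\pi)$ is the Cartesian coordinate along the edge, measured from its initial point. For the edge from $(\pi,0)$ to $(0,0)$, for instance, $\sigma=1+\cos x_1$ and $V\cdot\nabla\sigma=\sin^2x_1\cos x_2$. A direct calculation gives
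\begin{equation}\label{jac}
\delta^{-1}(V\cdot\nabla\sigma)\,dx=d\sigma\,dz,\qquad\text{and}\qquad V\cdot\nabla\sigma=|\nabla\psi|^2=\sin^2l\ \text{ on the edge}.
\end{equation}
By (\ref{loc}), the derivatives $S_\sigma$, $S_z$, $S_{zz}$ are bounded on compact sets in these coordinates.

Going around a cell, we join the four coordinates $\sigma$ into one, $\sigma\in\R/8\Z$. A smooth function $\varphi(\sigma)$ will be called \emph{flat} if it is constant near each point of $2\Z$. Such a function is smooth in $x$ near $\partial Q$.

\begin{lemma}\label{cyl}
Let $\delta\to0$ and $0\le h\to0$ along a sequence. Suppose that $\cL S=0$ and $|S|\le1$ in $Q\cap\{|\psi|>h\}$. In the coordinates $\sigma$ and $z=(|\psi|-h)/\delta$, a subsequence of the functions $S$ converges locally uniformly on $\{\sigma\notin2\Z,\ z>0\}$. The limit extends to a smooth solution of $f_\sigma+f_{zz}=0$ on $(\R/8\Z)\times(0,\infty)$.
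\end{lemma}

\begin{proof}
Compactness follows from (\ref{loc}). For $\zeta\in C_c^\infty(0,\infty)$ and flat $\varphi$,
\[
0=\frac1\delta\int_QS\,(\delta^2\Delta-V\cdot\nabla)(\zeta(z)\varphi)\,dx=\frac1\delta\int_QS\,\big(\zeta''\varphi|\nabla\psi|^2-\zeta\varphi'V\cdot\nabla\sigma\big)dx+o(1),
\]
since the omitted terms are $O(\delta)$ on a set whose area tends to zero. On the support of $\zeta$, the measure $\delta^{-1}|\nabla\psi|^2dx$ gives mass $O(r^2)$ to the $r$-neighborhoods of the vertices, by the coarea formula. By (\ref{jac}), the limit $f$ satisfies $\iint f(\zeta''\varphi-\zeta\varphi')\,d\sigma dz=0$. Flat functions are dense in $W^{1,1}(\R/8\Z)$ and $f$ is bounded. Thus $f$ is a weak, and hence smooth, solution on the whole cylinder.
\end{proof}

The layer $\{|\psi|\le\delta\}$ has area of order $\delta\ln(1/\delta)$, so we need to improve the bound $|\nabla T|\le C/\delta$ near the vertices. Let $D=[-1/2,1/2]^2$ and $\eta=10^{-3}$. Define
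\[
\omega(x)=|x|^{1/4}+(1+x_2^2/\delta^2)^{-1/8}(x_1^2+\delta^2)^{-\eta},\qquad x\in D .
\]
Extend $\omega$ to the squares around the other vertices by means of $\Gamma$, and put $\omega=1$ elsewhere. Considering separately $|x_2|\ge\sqrt\delta$ and $|x_2|\le\sqrt\delta$, we see that
\begin{equation}\label{omega}
\omega\ge c\,(m^{1/4}+\delta^{1/8}).
\end{equation}

\begin{lemma}\label{grad}
For all sufficiently small $\delta$, we have $|T-p\cdot x_Q|\le Ce^{-c|\psi|/\delta}$ in $Q$, and
\[
|\nabla T|\le C\delta^{-1}(m+\delta)^{2\eta}\,\omega\,e^{-c|\psi|/\delta}.
\]
\end{lemma}

\begin{proof}
Let $Q=(0,\pi)^2$, $S=T-p\cdot x_Q$, and $\mu(h)=\max_{\bar Q\cap\{\psi\ge h\}}|S|$. This maximum is attained on $\{\psi=h\}$.

Suppose that $f$ solves $f_\sigma+f_{zz}=0$ on the cylinder, $|f|\le1$, and $f(\sigma+4,z)=-f(\sigma,z)$. Then only odd Fourier modes in $\sigma$ are present, and the $n$-th is bounded by $\exp(-z\sqrt{\pi|n|/8})$. Fix $N\ge10$ such that $|f|\le1/8$ for $z\ge N$, for all such $f$. We claim that
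\begin{equation}\label{half}
\mu(h+2N\delta)\le\mu(h)/2\quad\text{for all sufficiently small $h\geq0$ and $\delta$}.
\end{equation}
Otherwise (\ref{half}) fails along a sequence $h,\delta\to0$. Divide $S$ by $\mu(h)$ and let $z=(\psi-h)/\delta$. By Lemma \ref{cyl} and the oddness of $S$, along a subsequence $|S|\le1/4$ on the segments $\{x_i=\pi/2,\ N\le z\le3N\}$. In the domain $\{0<x_1,x_2<\pi/2,\ N<z<3N\}$, the function
\[
B=(z-2N)^2+4(1+\cos x_2-\cos x_1)
\]
satisfies $\cL B\le-2|\nabla\psi|^2+4N\delta\psi+4\delta^2\le0$. Here we used that $V\cdot\nabla(\cos x_1-\cos x_2)\ge|\nabla\psi|^2\ge\psi\ge N\delta$. By the maximum principle, $|S|\le1/4+B/N^2$ in this domain. Thus $|S|<1/2$ for $z=2N$. The other three quarters of $Q$ are treated in the same way, and we get a contradiction.

Iteration of (\ref{half}) gives the first statement. By (\ref{loc}),
\begin{equation}\label{rough}
\delta|\nabla T|+|V\cdot\nabla T|\le Ce^{-c|\psi|/\delta}.
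\end{equation}

Now we work in $D$, where $k=\cos x_1\cos x_2\ge3/4$. Differentiating the equation, we get
\[
(\cL-k)\partial_1T=\psi\,\partial_2T,\qquad(\cL+k)\partial_2T=-\psi\,\partial_1T .
\]
The right-hand sides are bounded by $C|\psi|/\delta$. The function $B_1=(x_2^2+4\delta^2)^{1/4}+x_1^2$ is at least $1/4$ on $\partial D$, and
\[
(\cL-k)B_1\le\big(\tfrac12+\tfrac18-\tfrac34\big)(x_2^2+4\delta^2)^{1/4}+2\delta^2\le-|\psi|/16 .
\]
Hence $\delta|\partial_1T|\le CB_1$ in $D$.

For the other derivative, put $s=\sin x_2$ and consider the rectangle $D\cap\{x_1\ge0,\ s\ge6\delta\}$. Let $B_2=(2-s)\sin x_1+\delta/s+\delta^2/s^2$. Since $V\cdot\nabla s=ks$ and $V\cdot\nabla\sin x_1=-k\sin x_1$,
\[
(\cL+k)B_2\le-(k-2\delta^2)\psi+\frac{\delta^2}{s^2}\Big(-k+\frac{2\delta}s+\frac{6\delta^2}{s^2}\Big)<-\psi/2 .
\]
On the sides $x_1=1/2$ and $s=6\delta$ we have $B_2\ge1/6$. On the sides $x_1=0$ and $x_2=1/2$, the bound $|V\cdot\nabla T|\le C$ gives $\delta|\partial_2T|\le C(\delta+\sin x_1)/s\le CB_2$. The maximum principle for the ratio $\delta\,\partial_2T/B_2$ shows that $\delta|\partial_2T|\le CB_2$ in the rectangle. Using reflections, and (\ref{rough}) for $|s|\le6\delta$, we obtain
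\[
\delta|\nabla T|\le C\Big(|x|^{1/2}+\frac\delta{\delta+|x_2|}\Big),\qquad x\in D .
\]
The geometric mean of this bound and (\ref{rough}), with weights $3/4$ and $1/4$, gives the second statement in $D$. Outside the squares it is contained in (\ref{rough}).
\end{proof}

A family of periodic functions $\varrho\ge0$ will be called \emph{admissible} if, with a common constant,
\begin{equation}\label{adm}
\av{\varrho\,\omega;\ |\psi|\le\lambda}\le C\lambda\qquad\text{for all }\lambda\ge\delta .
\end{equation}
Bounded families are admissible. To see this, integrate the functions $|x_i|^{1/4}$ and $(\delta/|x_2|)^{1/4}|x_1|^{-2\eta}$ over $D\cap\{|x_1x_2|\le2\lambda\}$. For an admissible family, we sum the bound of Lemma \ref{grad} over the sets $\{n\delta\le|\psi|<(n+1)\delta\}$ and get
\begin{equation}\label{tail}
\av{\varrho|\nabla T|}\le C,\qquad\av{\varrho|\nabla T|;\ m\le r\ \text{ or }\ |\psi|\ge N\delta}\le C(r+\delta)^{2\eta}+Ce^{-cN}.
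\end{equation}
Thus only compact sets in the coordinates $(\sigma,z)$ matter for the limit of $\av{\varrho|\nabla T|}$.

\subsection{Asymptotics of the total variation.}

Identify $\R^2$ with $\mathbb C$. We write the boundary layer problem of \cite{Ch} as a problem for one bounded complex function $U(t,z)$, $0\le t\le2$, $z\in\R$:
\begin{equation}\label{U}
U_t=U_{zz},\qquad U(0,z)=-i\sgn(z)\,(1+U(2,z)),\qquad U(0,\cdot)+\tfrac12(1+i\sgn)\in L^2(\R).
\end{equation}
Define
\begin{equation}\label{K}
K(p)=\frac1\pi\int_0^\pi\!\!\int_\R\Big(|{\rm Re}(\bar pU_z)|+|{\rm Im}(\bar pU_z)|\Big)(1+\cos l,z)\,dz\,dl .
\end{equation}

\begin{theorem}\label{tv}
Problem (\ref{U}) has a unique solution, $K$ is a norm with $K(p)\ge|p|_1$, and $\av{|\nabla T|}\to K(p)$ as $\delta\downarrow0$. Near each edge, $\delta|\nabla T|$ converges locally uniformly in $(\sigma,z)\in(0,2)\times\R$.
\end{theorem}

\begin{proof}
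The difference of two solutions has the same finite $L^2$ norm at $t=0$ and $t=2$. The heat semigroup strictly decreases the norm of a nonzero function, so the solution is unique.

Let $W=T_1+iT_2$. Since $W_\sigma,W_z,W_{zz}$ are locally bounded, $W$ and $W_z$ converge locally uniformly near each edge along a subsequence. The orientation-preserving elements of $\Gamma$ preserve $\psi$ and act transitively on the edges. So there is one bounded function $U$ such that, on the edge with endpoint $a\in\mathbb C$ and direction $e\in\{\pm1,\pm i\}$, the limit of $W$ is $a+\pi e\,U(2-\sigma,z)$.

By Lemma \ref{cyl} with $h=0$, $U_t=U_{zz}$ for $z\ne0$. The equation holds across $z=0$, since $U$ and $U_z$ are continuous. The next edge of the cell on the side $\sgn z$ has direction $e'=-i\sgn(z)e$ and endpoint $a+\pi e'$. Continuity on the cylinder gives $eU(0,z)=e'(1+U(2,z))$, which is the second condition in (\ref{U}). The third follows from the first statement of Lemma \ref{grad}. Hence $U$ exists and the whole family converges.

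On compact sets, $\delta\nabla T=T_z\nabla\psi+O(\delta)$. Therefore $\delta|\nabla T|\to\pi|{\rm Re}(\bar peU_z)|\sin l$, while $\delta^{-1}dx\to dz\,dl/\sin l$. The torus has area $4\pi^2$ and contains four horizontal and four vertical edges. With (\ref{tail}), this shows that $K(p)$ is finite and is the limit of $\av{|\nabla T|}$. Finally, $\int U_z\,dz=-i$, so the seminorm $K$ is at least $|p|_1$.
\end{proof}

\section{The case of large $Ad$.}\label{s4}

\subsection{Bounds on the invariant densities.}

Let $\alpha$ be an arbitrary control and $\rho=\rho_\alpha$. The constants below do not depend on $\alpha$. Put
\[
\varepsilon=\delta/d=(Ad)^{-1/2},\qquad L=A^{-1}\mathcal A_\alpha=\cL+\varepsilon\delta\,\alpha\cdot\nabla,\qquad\Lambda=\ln(1/d).
\]
We have $\av{\rho L\varphi}=0$ for $\varphi\in C^2(\mathbb T)$. For functions of $\psi$ the flow drops out:
\begin{equation}\label{fpsi}
\av{\rho\,\big(df''(\psi)|\nabla\psi|^2+f'(\psi)(\alpha\cdot\nabla\psi-2d\,\psi)\big)}=0 .
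\end{equation}

\begin{lemma}\label{moser}
If $d\ge d_0>0$, then $\|\rho\|_\infty+\|\nabla\rho\|_2\le C(d_0)$ for all $A$.
\end{lemma}

\begin{proof}
We use Moser's iteration. Testing the equation for $\rho$ with $\rho^{2n-1}$, we get $\|\nabla\rho^n\|_2\le(n/d)\|\rho^n\|_2$. The Nash inequality $\|g\|_2^2\le C(\|\nabla g\|_2+\|g\|_2)\|g\|_1$ then gives $\|\rho\|_{2n}\le(C(d_0)n)^{1/n}\|\rho\|_n$. It remains to take $n=1,2,4,\dots$.
\end{proof}

For small $d$ we estimate $\rho$ on average. Let $E_\lambda=\{\lambda\le|\psi|\le2\lambda\}$ and $E'_\lambda=\{\lambda/2\le|\psi|\le4\lambda\}$ for $\lambda>\delta$. For $\lambda=\delta$, omit the lower bounds on $|\psi|$ in both definitions.

\begin{lemma}\label{dens}
There is $d_0>0$ such that, for $d\le d_0$ and $Ad\ge16$, the functions $d\Lambda\rho$ form an admissible family, and
\begin{equation}\label{shell}
\av{\rho;E_\lambda}\le C\ln(1/\lambda)\av{\rho\,m;E'_\lambda},\qquad\delta\le\lambda\le1/8 .
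\end{equation}
\end{lemma}

\begin{proof}
Here $\varepsilon\le1/4$ and $1/A\le\delta\le d$. Let $\chi_0=\chi(4x_1)\chi(4x_2)$. Let $\zeta=\zeta(\psi)\ge0$ be even, and put $\bar\zeta=\zeta+\delta|\zeta'|+\delta^2|\zeta''|$. Since $m\ge c$ where $\nabla\chi_0\ne0$, we have $|L(\zeta\chi_0)|+\delta|\nabla(\zeta\chi_0)|\le C\bar\zeta m$. For $\varphi\in C^2(D)$, the identity $\av{\rho L(\zeta\chi_0\varphi)}=0$ therefore implies
\begin{equation}\label{lyap}
\av{\rho\,\zeta\chi_0L\varphi;D}\le C\av{\rho\,\bar\zeta\,m\,(|\varphi|+\delta|\nabla\varphi|);D}.
\end{equation}
By symmetry, the same holds at the other vertices. In $D$ we have $-x_1V_1\ge\frac34x_1^2$ and $x_2V_2\ge\frac34x_2^2$. Write $y=x_2/\delta$.

To prove (\ref{shell}), take $\varphi=\ln(x_2^2+\delta^2)$. Then
\[
L\varphi\ge\frac{2(1-\frac14y^2+\frac34y^4)}{(1+y^2)^2}-\varepsilon\ge\frac14 .
\]
Choose $\zeta$ equal to one on $E_\lambda$ and supported in $E'_\lambda$, with $\bar\zeta\le C$. Since $|x_2|\ge|\psi|$, we have $|\varphi|+\delta|\nabla\varphi|\le C\ln(1/\lambda)$ on $E_\lambda'\cap D$. So (\ref{lyap}) controls the part of $E_\lambda$ near the vertices. On the remaining part $m\ge c$, and (\ref{shell}) follows.

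To prove admissibility, let $P=(1+y^2)^{-1/8}$, $b=(x_1^2+\delta^2)^{-\eta}$, and
\[
\varphi=(x_2^2+\delta^2)^{1/8}-(x_1^2+\delta^2)^{1/8}-Pb .
\]
The operator $L$, applied to the first two terms, gives at least $c|x|^{1/4}-C\delta^{1/4}$. Also,
\[
-LP\ge\frac{1-\frac12y^2+\frac34y^4}{4(1+y^2)^2}P-\frac\varepsilon8P\ge\frac P{32},\qquad|Lb|\le7\eta b,\qquad\nabla P\cdot\nabla b=0 .
\]
By (\ref{omega}), $L\varphi\ge c\,\omega$ in $D$ if $d_0$ is small. Since $b|x_1|\le|x_1|^{1-2\eta}$ and $Pb|x_2|\le\delta^{1/4-2\eta}|x_2|^{3/4}$, we have $m(|\varphi|+\delta|\nabla\varphi|)\le Cm^{3/4}$.

Take $\zeta=\sech(\psi/\lambda)$ with $\delta\le\lambda\le1$, so that $\bar\zeta\le3\zeta$. Away from the vertices $\omega\le Cm^{3/4}$, so (\ref{lyap}) gives $\av{\rho\zeta\omega}\le C\av{\rho\zeta m^{3/4}}$. By (\ref{omega}), $Cm^{3/4}\le\omega/2+C'm^2$. Hence
\begin{equation}\label{a1}
\av{\rho\zeta\omega}\le C\av{\rho\zeta|\nabla\psi|^2}+C\lambda^2 .
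\end{equation}

Next, apply (\ref{fpsi}) with $f'(h)=\chi(h/\sqrt d)\int_0^{h/\lambda}\sech s\,ds$. Note that $\zeta\le2\lambda/\sqrt d$ where $|\psi|\ge\sqrt d$. This gives
\begin{equation}\label{a2}
\av{\rho\zeta|\nabla\psi|^2}\le\frac{C\lambda}d\big(\av{\rho g}+\sqrt d\,\big),\qquad g=\chi(\psi/\sqrt d)\,|\nabla\psi| .
\end{equation}

To estimate $\av{\rho g}$, let $X_s$ be the stationary diffusion with generator $L$, and let $x_s$ be the trajectory of $V$ with $x_0=X_0$. Put $t=\Lambda/4$. The Lipschitz constant of $V$ is one, and that of $g$ is at most $Cd^{-1/2}$. By Gronwall's inequality, for $s\le t$,
\[
{\rm E}|g(X_s)-g(x_s)|\le Cd^{-1/2}e^t(t/A+\delta\sqrt t)\le Cd^{1/4}\Lambda .
\]
On the support of $g$, the period of a closed streamline is at least $c\Lambda$. Since $g\le|V|$, the integral $\int_0^tg(x_s)ds$ is at most the length of a bounded number of revolutions (or of one edge). Therefore
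\[
\av{\rho g}=\frac1t\,{\rm E}\int_0^tg(X_s)ds\le\frac C\Lambda .
\]
Together with (\ref{a1}) and (\ref{a2}), this gives $\av{\rho\zeta\omega}\le C\lambda/(d\Lambda)$, which implies (\ref{adm}) for $d\Lambda\rho$.
\end{proof}

\subsection{The order of the speed.}

We can now describe the speed for all values of the parameters.

\begin{theorem}\label{order}
There is an absolute constant $C$ such that, for all $p\in\R^2$, $A\ge0$ and $d>0$,
\[
\frac{|p|}C\,\frac M{\ln M}\le H(p,A,d)\le C|p|\,\frac M{\ln M},\qquad M=2+\min(A,1/d).
\]
\end{theorem}

\begin{proof}
The quantity $\av{|\nabla T|}$ is bounded uniformly in $\delta$. This follows from (\ref{tail}) for small $\delta$, and from the energy estimate $\|\nabla T-p\|_2\le C\delta^{-2}$ otherwise. If $d\ge d_0$, then $H\le C$ by (\ref{rep}) and Lemma \ref{moser}. If $d\le d_0$ and $Ad\ge16$, then $H\le C/(d\Lambda)$ by (\ref{rep}), (\ref{tail}) and Lemma \ref{dens}. If $Ad\le16$, the upper bound follows from Theorem \ref{small} for large $A$ and from $H\le1+A$ otherwise.

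In the lower bound we may assume that $w=\max(d,1/A)\le1/2$, since $H\ge1$. Let $\lambda=\max(\delta,1/A)$. Then $\lambda\le w$, $A\lambda\ge1$ and $A\lambda^2\ge d$. Choose $n\in\R^2$ with $\nabla^\perp(n\cdot x)=p$, and define in each cell
\[
\Theta=n\cdot x_Q+\chi(\psi/\lambda)\,n\cdot(x-x_Q),\qquad v=\frac{\chi'(\psi/\lambda)}{A\lambda}\,n\cdot(x-x_Q).
\]
The functions $\Theta-n\cdot x$ and $v$ are smooth and periodic, and $\nabla^\perp\Theta=\chi(\psi/\lambda)p+AvV$. Moreover, $|v|+d|\nabla v|\le C$. Put
\[
\rho_0=\sech(\psi/(2w)),\qquad\rho=\rho_0+\beta v,\qquad J=A\rho_0V+\beta\nabla^\perp\Theta .
\]
Then
\[
J-A\rho V+d\nabla\rho=d\nabla\rho_0+\beta\big(\chi(\psi/\lambda)p+d\nabla v\big).
\]
We have $d|\nabla\rho_0|\le\rho_0/2$ everywhere, and $\rho_0\ge1/2$ on the support of $\chi(\psi/\lambda)$. So (\ref{low}) applies if $\beta>0$ is a small absolute constant. Since $\av J=\beta p$ and $\av\rho\le Cw\ln(1/w)$, the lower bound follows.
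\end{proof}

\subsection{Asymptotics of the speed.}

Define
\[
\Phi(h)=\int_0^h\frac{\ell(s)}{q(s)}\,ds,\qquad Z(d)=\av{e^{-\Phi(|\psi|)/d}}=\frac1{\pi^2}\int_0^1\tau(h)e^{-\Phi(h)/d}\,dh .
\]
The function $Z$ increases strictly from $0$ to $Z(\infty)=1$. Since $\Phi(h)\ge h$ and $\Phi'(0+)=\pi/2$,
\begin{equation}\label{Z}
Z(d)\sim8\pi^{-3}d\ln(1/d),\qquad d\downarrow0 .
\end{equation}

\begin{theorem}\label{large}
If $Ad\to\infty$ and $A/d\to\infty$, then
\[
H(p,A,d)=(1+o(1))\frac{K(p)}{Z(d)},
\]
where $K$ is given by (\ref{K}). In particular, $\lim_{A\to\infty}H(p,A,d)=K(p)/Z(d)$ for each $d>0$. For $p\ne0$ this limit decreases strictly in $d$, tends to $K(p)$ as $d\to\infty$, and is equivalent to $\pi^3K(p)/(8d\ln(1/d))$ as $d\downarrow0$.
\end{theorem}

\begin{proof}
The assumptions mean that $\delta/\min(d,1)\to0$. It is enough to consider sequences along which $d\to d_*\in[0,\infty]$, and we pass to subsequences without comment. Let $\lambda_*=\sqrt{\delta\min(d,1)}$ and
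\[
\alpha^*=\begin{cases}\nabla T/|\nabla T|,&|\psi|\le\lambda_*,\\ -\nabla|\psi|/|\nabla\psi|,&|\psi|>\lambda_* .\end{cases}
\]
For any sequence of controls $\alpha$, the functions $\varrho=Z(d)\rho_\alpha$ are admissible, by Lemmas \ref{moser} and \ref{dens}. We will show that, along a subsequence,
\begin{equation}\label{goal}
\av{\varrho|\nabla T|}\to R_0K(p),\qquad\text{where $R_0\le1$, and $R_0=1$ if $\alpha=\alpha^*$.}
\end{equation}
This implies the theorem. Indeed, for the maximizers in (\ref{rep}) it gives $\limsup ZH\le K(p)$. For $\alpha^*$ it gives $\liminf ZH\ge K(p)$, because $\av{\varrho|\nabla T|;|\psi|>\lambda_*}\to0$ by (\ref{tail}).

\medskip
\emph{The case $d_*>0$.} By Lemma \ref{moser}, $\varrho$ converges weakly in $H^1$ to a function $\varrho_\infty$ with mean $Z(d_*)$. From $\av{\varrho L\varphi}=0$ we get $V\cdot\nabla\varrho_\infty=0$. Thus $\varrho_\infty=R_Q(|\psi|)$ in each cell, with $\int q|R_Q'|^2dh<\infty$. The traces on adjacent cells agree, so $R_0=R_Q(0)$ does not depend on $Q$. Let $\Pi$ be the strip of width $C\delta$ along an edge $e$. By compactness of the trace operator,
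\[
\frac1\delta\int_\Pi|\varrho-R_0|\,dx\le C\int_e|\varrho-R_0|\,dl+C\sqrt\delta\,\|\nabla\varrho\|_2\to0 .
\]
Together with (\ref{rough}), (\ref{tail}) and Theorem \ref{tv}, this gives the convergence in (\ref{goal}).

Let $\varphi=f(|\psi|)1_Q$, where $f(0)=0$ and $f'\in C_c^\infty(0,1)$. Then $d\av{\nabla\varrho\cdot\nabla\varphi}=\av{\varrho\,\alpha\cdot\nabla\varphi}$. Passing to the limit and using the coarea formula, we get $q|R_Q'|\le\ell R_Q/d_*$. If $\alpha=\alpha^*$, we get $qR_Q'=-\ell R_Q/d_*$. Hence $R_Q\ge R_0e^{-\Phi/d_*}$, with equality for $\alpha^*$. Since $\av{\varrho_\infty}=Z(d_*)$, this proves (\ref{goal}).

\medskip
\emph{The case $d_*=0$.} Now $\varepsilon\to0$. We write $o(\omega)$ for a function bounded by $\omega$ times a number that tends to zero. Let $\xi=|\psi|/d$ and
\[
R^d(s)=\frac1{32}\int_{\{\xi=s\}}\varrho|\nabla\psi|\,dl,\qquad\text{so that}\qquad\frac1d\int_{\mathbb T}\varrho F(\xi)|\nabla\psi|^2dx=32\int_0^\infty R^dF\,ds .
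\]
Here the level set consists of four curves in $\mathbb T$. Unless stated otherwise, $F\in C_c^\infty(0,\infty)$.

\emph{Step 1. The averaged equation.} By (\ref{fpsi}),
\begin{equation}\label{Req}
32\int R^dF'\,ds=-\frac1d\int_{\mathbb T}\varrho F(\xi)\big(\alpha\cdot\nabla|\psi|-2d|\psi|\big)dx .
\end{equation}
With (\ref{adm}), this shows that the variation of $R^d$ on $(0,s)$ is at most $C(s+\varepsilon)$. Also $\int_0^1R^d\le C$. So $R^d\to R$ in $L^1_{\rm loc}[0,\infty)$, and
\begin{equation}\label{match}
R^d(\varepsilon z)\to R_0:=R(0+)\quad\text{uniformly for bounded }z>0 .
\end{equation}
For a flat $\varphi$ in a cell $Q$, we have $L(F(\xi)\varphi)=F\varphi'\,V\cdot\nabla\sigma+o(\omega)$, and all the terms are supported in $\{|\psi|\le Cd\}$. By (\ref{adm}) and (\ref{jac}), any weak limit on $\partial Q$ of the measures $d^{-1}\varrho F|\nabla\psi|^21_Q\,dx$ annihilates $\varphi'$. Away from the vertices it is therefore a constant multiple of $d\sigma$.

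By (\ref{omega}) and (\ref{adm}), the $r$-neighborhoods of the vertices carry mass $O(r^{3/4})$, even after these measures are divided by $|\nabla\psi|$. The division turns $d\sigma$, of total mass $8$, into $dl$, of total mass $4\pi$. Consequently,
\[
\frac1d\int_{\mathbb T}\varrho F(\xi)|\nabla\psi|\,dx\to32\,\frac\pi2\int RF\,ds .
\]
Now (\ref{Req}) gives $|R'|\le\frac\pi2R$, and $R'=-\frac\pi2R$ for $\alpha^*$. Thus
\begin{equation}\label{Rlow}
R(s)\ge R_0e^{-\pi s/2},\quad\text{with equality if }\alpha=\alpha^* .
\end{equation}

\emph{Step 2. The total mass.} Let $k=\cos x_1\cos x_2$ and $\varphi=k\ln|\sin x_2/\sin x_1|/(2\Lambda)$. On the support of $F(\xi)$, the larger of the numbers $|\sin x_i|$ is comparable to $m\ge c\sqrt d$, and the smaller to $d/m$. So $|D^j\varphi|\le C(m/d)^j$ there for $j=0,1,2$, and $L(F\varphi)=F\,V\cdot\nabla\varphi+O(\varepsilon^2m)$. On the same set,
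\[
V\cdot\nabla\varphi=\frac{k^2}\Lambda+\frac{\sin^2x_1-\sin^2x_2}{2\Lambda}\ln\Big|\frac{\sin x_2}{\sin x_1}\Big|=\frac1\Lambda-\frac{|\nabla\psi|^2}2+o(\omega).
\]
Indeed, $k^2=1+O(m^2)$, $|\sin^2x_1-\sin^2x_2|=|\nabla\psi|^2+O(d)$, and the modulus of the logarithm is $\Lambda+O(1+|\ln m|)$. Since $\av{\rho\,\omega;|\psi|\le Cd}\le C'/\Lambda$, we obtain, using (\ref{Z}),
\begin{equation}\label{mass}
\av{\rho F(\xi)}=\frac\Lambda2\av{\rho F(\xi)|\nabla\psi|^2}+o(1)\to\frac\pi2\int RF\,ds .
\end{equation}
Hence $\frac\pi2\int R\le1$, and $R_0\le1$ by (\ref{Rlow}).

\emph{Step 3. No mass is lost if $\alpha=\alpha^*$.} Fix $\theta\in(0,1/2)$. Summing (\ref{shell}) over $\lambda=2^j\delta\le\theta d$ and using (\ref{adm}), we get $\av{\rho;\xi\le\theta}\le C\theta\ln(1/\theta)$ once $\varepsilon\le\theta$.

For large $\xi$, use (\ref{fpsi}) with an even $f$ such that $f'(h)=F(h/d)$ for $h>0$. This time $F\ge0$ vanishes on $[0,1/2]$ and $F(s)=s$ for $s\ge1$. We get
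\[
\av{\rho(\xi|\nabla\psi|+2\psi^2);\xi\ge1}\le C\av{\rho|\nabla\psi|}.
\]
The part of the right-hand side where $\xi\ge2C+1$ is absorbed by the left-hand side. The rest is $O(1/\Lambda)$ by (\ref{adm}). So the left-hand side is $O(1/\Lambda)$, and in particular $\av{\rho;|\psi|\ge1/8}\to0$. Since $m\le C|\nabla\psi|$ for $|\psi|\le1/2$, summing (\ref{shell}) over $\lambda=2^jNd\le1/8$, with $N\geq2$, gives
\[
\av{\rho;Nd\le|\psi|\le1/8}\le C\Lambda\av{\rho|\nabla\psi|;\xi\ge N/2}\le C/N .
\]
Thus the distributions of $\xi$ under $\rho$ are tight in $(0,\infty)$. By (\ref{mass}), $\frac\pi2\int R=1$, and $R_0=1$ by (\ref{Rlow}).

\emph{Step 4. The inner layer.} By (\ref{adm}), near each of the eight edges $e$ of $\mathbb T$ the measures $\varrho\,d\sigma dz$ converge vaguely on $(0,2)\times\R$ to a measure $g_e$. We show that $g_e=R_0\,d\sigma dz$.

Consider test functions $\zeta(z)\varphi$, $\zeta\in C_c^\infty(\R)$, of three kinds: (i) $\varphi\in C_c^\infty(0,2)$ on one edge; (ii) $\varphi\equiv1$; (iii) $\varphi$ is flat in one cell and zero in the others, and $\zeta$ vanishes near zero. In each case
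\[
L(\zeta\varphi)=\zeta''\varphi|\nabla\psi|^2+\zeta\varphi'\,V\cdot\nabla\sigma+o(\omega),
\]
with support in $\{|\psi|\le C\delta\}$. As in Step 1, the vertices do not contribute, and
\begin{equation}\label{weak}
\sum_e\iint(\zeta''\varphi+\zeta\varphi')\,dg_e=0 .
\end{equation}
By (i), $g_e$ has a smooth nonnegative density, which solves $\partial_\sigma g_e=\partial_z^2g_e$. By (\ref{match}),
\begin{equation}\label{sum}
\sum_e\int_0^2\big(g_e(\sigma,z)+g_e(\sigma,-z)\big)d\sigma=32R_0\quad\text{for almost every }z .
\end{equation}
By Widder's theorem, a nonnegative solution of the heat equation on $(0,2)\times\R$ is the heat extension of a nonnegative measure. So $g_e(\sigma,\cdot)=\exp(\sigma\partial_z^2)\nu_e$, and (\ref{sum}) implies that $\sup_z\nu_e([z,z+1])<\infty$. Let $\mathcal P=\exp(2\partial_z^2)$. The functions $\mathcal P\nu_e$ are bounded and continuous.

Integrate by parts in (\ref{weak}). From (ii) we get $\sum\nu_e=\sum\mathcal P\nu_e$, so each $\nu_e$ is a bounded function. From (iii) we get
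\[
\nu_{e^\pm}(z)=\mathcal P\nu_e(z)\quad\text{for }\pm z>0,
\]
where $e^+$ and $e^-$ follow $e$ after a right and a left turn. Both maps $e\mapsto e^\pm$ are permutations. Hence the bounded continuous function $Y=\sum(\mathcal P\nu_e)^2$ equals $\sum\nu_e^2$ almost everywhere, and $Y\le\mathcal PY$ by Jensen's inequality. The Gaussian random walk on the line is recurrent, so $Y$ is constant. Then Jensen's inequality is an equality, and each $\nu_e$ is constant. The constants coincide, since $\nu_{e^\pm}=\nu_e$, and they equal $R_0$ by (\ref{sum}).

The convergence in (\ref{goal}) now follows from (\ref{tail}) and the locally uniform convergence in Theorem \ref{tv}.
\end{proof}

\section{Concluding remarks.}

{\bf 1.} Suppose that the laminar speed is $s$, so that $|\nabla G|$ in (\ref{G}) is replaced by $s|\nabla G|$, and that the flow is $AV(x/a)$. By scaling, the front speed is $sH(p,A/s,d/(sa))$. Thus, for $d\ll sa$, growth stops at $A\asymp s^2a/d$, and the speed saturates at a level of order $s^2a/(d\ln(sa/d))$.

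{\bf 2.} The Laplacian in (\ref{G}) is often used as a model of numerical diffusion \cite{XYR}. By Theorem \ref{order}, as $A\to\infty$ the viscous speed has the order of the inviscid one if and only if $d=O(1/A)$. By Theorem \ref{small}, the relative error tends to zero if $d=o(1/A)$.

{\bf 3.} When $A\to\infty$ and $Ad$ tends to a positive finite number, Theorem \ref{order} gives $H\asymp A/\ln A$, but we have not identified the constant. In this window the two layers have the same width, and one expects the linear problem (\ref{U}) to be replaced by a control problem on the edges.

\end{document}
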